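# A short proof that equilibria of Bertrand networks are PPAD-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajiaghayi and Shin proved that computing a constant-error approximate equilibrium of a Bertrand network is PPAD-complete, even on bipartite graphs of maximum degree five with bounded integer masses and captive buyers only at leaves. We give a short, elementary proof of the same theorem. The main observation is that if one seller's two possible prices lie between those of a neighbour, their shared market carries influence in only one direction. A path of four such sellers then computes a threshold gate.

## 1. Introduction

A *Bertrand network* [1] is a graph whose vertices are sellers. Seller $i$ has a mass $\alpha_i\ge0$ of captive buyers, and each edge $ij$ is a market of mass $\beta_{ij}>0$. Every seller posts one price in $[0,1]$. Captive buyers always buy. The buyers on an edge buy from the cheaper endpoint, and split equally in a tie. Revenue is price times mass sold.

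Put $M_i=\alpha_i+\sum_j\beta_{ij}$. Independent random prices $(P_i)$ form an *$\varepsilon$-equilibrium* if no seller $i$ can gain more than $\varepsilon M_i$ in expectation by deviating to any real price in $[0,1]$. As in [7], the search problem asks for an $\varepsilon$-equilibrium given by rational distributions on the grid $\{0,1/J,\dots,1\}$, where $J=\lceil2/\varepsilon\rceil$.

**Theorem.** *For every fixed rational $0<\varepsilon\le10^{-41}$, computing an $\varepsilon$-equilibrium of a Bertrand network is PPAD-complete. Hardness holds on bipartite graphs of maximum degree five in which only degree-one vertices have captive buyers and all masses are integers below $10^{19}$.*

*The reduction decodes every $\varepsilon$-equilibrium, with arbitrary price distributions. It needs only the values of the distribution functions at the price $3/8$, to within $1/20$.*

### Previous work

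Babaioff, Lucier and Nisan [1] introduced the model, proved that equilibria exist, and computed them on trees with one captive market. Hajiaghayi and Shin [7, Theorem 1.1] proved PPAD-completeness under the same restrictions on the graph, with $\varepsilon=10^{-132}$ and masses below $10^{224}$. To my knowledge, theirs is the only previous proof. Their results on approximation schemes and exact equilibria are not treated here.

Their reduction simulates a polymatrix game by sellers with two-price menus. Each player becomes 12 replicas and 11 auxiliary sellers. A cut argument shows that the replicas nearly agree, a weighted cancellation removes their internal interactions, and a change of basis realizes the payoff coefficients. The menus are enforced by three-seller *anchors*. These are analysed by integrating envelopes of survival functions and minimizing a two-variable logarithmic expression.

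### What is new

There are two simplifications.

1. **Nested menus replace the polymatrix simulation.** We reduce directly from Pure-Circuit, with four menu sellers per node. There are no replicas, and no consensus or cancellation argument. The gadget is verified by a four-row table.
2. **Ties and bad prices are removed once, at the start.** Afterwards, every bound on a price holds with probability one. The anchors and menus then need only a few linear inequalities, with no integrals and no off-menu probabilities to track.

The better constants are a by-product.

The anchor path, the use of two anchors per menu, and the membership argument come from [7]; everything we need about them is proved below. Lemma 1 adapts the standard passage to well-supported equilibria [4]. Lemma 2 uses the highest-price argument familiar from exact duopolies [1]. Implementing gates by thresholds follows [5]. Heavy one-way copying combined with light gates also appears, for first-price auctions, in [2].

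We use two outside results: the hardness of Pure-Circuit, and PPAD membership for polymatrix games. The proof in [7] also rests on both.

### The idea

A circuit is directed, but a market affects both of its sellers. Suppose, however, that $A$ must choose a price in $\{3,7\}$ and its neighbour $B$ a price in $\{4,6\}$, measured in eighths. Then $A$ wins their market at 3 and loses it at 7, whatever $B$ does. So $B$ has no influence on $A$, however heavy the market is.

On the other hand, $B$ wins the market exactly when $A$ is high, and then prefers 6 to 4. With a heavy market and a fixed bias towards its low price, $B$ copies $A$ and ignores its lighter edges.

We use two nested pairs, $A,B$ and $C,D$, joined by light edges. The prices of $B$ straddle the *high* price of $C$, so $C$ copies $B$. The prices of $D$ straddle the *low* price of the next $A$, which therefore negates $D$.

## 2. The reduction

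### The source problem

An instance of Pure-Circuit consists of nodes and gates, possibly with cycles. There are three gate types:

- NOT has one input and one output.
- NOR has two inputs and one output.
- NPURIFY has one input and two outputs.

The nodes of a gate are distinct, and every node is an output of exactly one gate. Write $u\to v$, and call $u$ an *input of* $v$, if $u$ is an input of the gate that outputs $v$. A solution assigns each node a value in $\{0,1,\bot\}$ so that:

- **(G1)** If all inputs of $v$ have value 0, then $v$ has value 1. If some input of $v$ has value 1, then $v$ has value 0.
- **(G2)** At least one output of each NPURIFY gate has value 0 or 1.

**Fact** ([5]; in this form, [3, Corollary 1]). *Finding a solution is PPAD-hard, even when each node is an input of at most two nodes.*

### The network

Until Section 5 we multiply all prices by 8. Thus prices lie in $[0,8]$, and an $\varepsilon$-equilibrium allows gains of $8\varepsilon M_i$.

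For $q\in\{1,\dots,7\}$, a *$q$-anchor* is a path $R-S-T$ with
$$\alpha_R=q\cdot10^{18},\qquad \beta_{RS}=(8-q)\cdot10^{18},\qquad \beta_{ST}=10^{11}.$$
It is attached to the rest of the network by one edge at $T$, of mass at most $10^4$.

For each node $v$, create a path of four *core sellers* with these edge masses:
$$A_v\ \overset{50}{\text{———}}\ B_v\ \overset{10}{\text{———}}\ C_v\ \overset{50}{\text{———}}\ D_v .$$
For each arc $u\to v$, add an edge $D_uA_v$ of mass 10.

Give one output of each NPURIFY gate the threshold $\theta_v=0.3$, and give every other node $\theta_v=0.7$. Each core seller has a *menu* $\{L,H\}$ and a parameter $W$:

| seller | $L$ | $H$ | $W$ |
|---|---|---|---|
| $A_v$ | 3 | 7 | $1550-10\theta_v$ |
| $B_v$ | 4 | 6 | 610 |
| $C_v$ | 1 | 5 | 4770 |
| $D_v$ | 2 | 4 | 1225 |

Attach to each core seller its own $L$-anchor by an edge of mass $W$, and its own $H$-anchor by an edge of mass 1200. This completes the construction. Every seller remains free to post any price in $[0,8]$.

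The network has 28 sellers per node. It is bipartite, because core edges join types $A,C$ to types $B,D$ and the anchors are pendant paths. A core seller has two anchor edges and at most three core edges, so all degrees are at most five. Only the leaves $R$ have captive buyers. All masses are integers, and every $M_i$ is at most $M:=8\cdot10^{18}$. Note that $\varepsilon\le10^{-41}<(32M)^{-2}$.

## 3. Core sellers keep to their menus

Given a profile of independent random prices, let
$$r_i(p)=p\Big(\alpha_i+\sum_j\beta_{ij}\Pr[P_j>p]\Big),\qquad V_i=\sup_{p\in[0,8]}r_i(p).$$
So $r_i(p)$ is the revenue of seller $i$ at price $p$ if it loses all ties. Call $p$ *good* for $i$ if $r_i(p)\ge V_i-1$. Call the profile *tight* if every seller's price is good with probability one.

**Lemma 1.** *Every $\varepsilon$-equilibrium can be made tight by changing each seller's distribution by at most $1/(32M)$ in total variation.*

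*Proof.* Let $u_i(p)$ be the true expected revenue at price $p$. For $p>0$, the left limit of $r_i$ at $p$ is the revenue when $i$ wins all ties. This limit is at most $V_i$, and $u_i(p)$ is its average with $r_i(p)$. Hence, for all $p$,
$$r_i(p)\le u_i(p)\le\tfrac12\big(r_i(p)+V_i\big).$$
The first inequality and the equilibrium condition give $\mathbb E\,u_i(P_i)\ge V_i-8\varepsilon M$. The second then gives $\mathbb E[V_i-r_i(P_i)]\le16\varepsilon M$. By Markov's inequality, the event $r_i(P_i)\ge V_i-\frac12$ fails with probability at most $32\varepsilon M\le1/(32M)$.

Condition each $P_i$ on this event. Each distribution moves by at most $1/(32M)$, so each $r_i(p)$ and each $V_i$ moves by at most $8M/(32M)=\frac14$. All retained prices are therefore good in the new profile. ∎

For the rest of this section, fix a tight profile and put $\rho=3\cdot10^{-5}$.

**Lemma 2.** *In a $q$-anchor, every good price $p$ of $T$ satisfies $|p-q|<\rho$.*

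*Proof.* Put $\eta=10^{-6}$ and
$$f_S(p)=p\Pr[P_R>p],\qquad f_T(p)=p\Pr[P_S>p],\qquad f_R(p)=\frac{qp+(8-q)f_T(p)}8 .$$
Each of these is at most $p$. We have $r_R=Mf_R$. The functions $r_S/\beta_{RS}$ and $r_T/\beta_{ST}$ exceed $f_S$ and $f_T$ only by the contribution of the lighter edge, which lies in $[0,8\cdot10^{-7}]$. So for each $X\in\{R,S,T\}$, every good price of $X$ maximizes $f_X$ to within $\eta$.

*Lower bound.* Since $f_R(8)=q$, good prices of $R$ satisfy $p\ge f_R(p)\ge q-\eta$. Hence $f_S(p)=p$ for all $p<q-\eta$, so good prices of $S$ satisfy $p\ge f_S(p)\ge q-2\eta$. In the same way, good prices of $T$ satisfy
$$p\ge f_T(p)\ge q-3\eta. \tag{1}$$

*Upper bound.* Let $\sigma$ be the supremum of the good prices of $S$. Each such price $p$ has $\Pr[P_R>p]\ge(q-2\eta)/8$. Letting $p$ tend to $\sigma$ gives $\Pr[P_R\ge\sigma]>0$, so $R$ has a good price $p^*\ge\sigma$. There $\Pr[P_S>p^*]=0$, so $f_R(p^*)\le q$. Consequently $f_R\le q+\eta$ everywhere.

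For a good price $p$ of $T$, this bound and (1) give
$$qp=8f_R(p)-(8-q)f_T(p)\le8(q+\eta)-(8-q)(q-3\eta)\le q^2+29\eta .$$
Hence $p\le q+29\eta<q+\rho$. ∎

Now consider a core seller $i$ with parameters $L,H,W$. Let
$$y(p)=\sum_{j\text{ core}}\beta_{ij}\Pr[P_j>p]\le70$$
be its demand from core edges. Put $w_L=W+1200$ and $w_H=1200$. These are the anchor masses that it wins by undercutting $L$ and $H$. Its *advantage* from pricing high is
$$\Delta=H\big(w_H+y(H)\big)-L\big(w_L+y(L)\big).$$
Say that a price is *near* $m$ if it differs from $m$ by less than $\frac12$.

**Lemma 3.** *Every good price of a core seller is near $L$ or near $H$. If $\Delta\ge2$, all its good prices are near $H$. If $\Delta\le-2$, all are near $L$.*

*Proof.* By Lemma 2, posting $m-\rho$ shows that
$$V_i\ge(m-\rho)\big(w_m+y(m-\rho)\big)\qquad\text{for both }m\in\{L,H\}. \tag{2}$$
In particular $V_i>1000$. A price of $H+\rho$ or more loses both anchor markets and earns at most $8\cdot70=560$, so it is not good.

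Let $p$ be good, and let $m$ be the smallest menu price with $p<m+\rho$. If $m=H$, then $p$ loses the $L$-anchor's market. So in both cases
$$V_i-1\le r_i(p)\le p\big(w_m+y(p)\big). \tag{3}$$
Together, (2) and (3) give $(m-\rho)w_m-1\le pw_m+560$. Thus $p\ge m-\rho-561/1200>m-\frac12$, and $p$ is near $m$.

This holds for all core sellers, and adjacent core sellers have disjoint integer menus. Hence $y$ is constant near $L$ and constant near $H$. Now apply (2) to the other menu price $m'$ and compare with (3). Since $M_i\le10^4$,
$$m'\big(w_{m'}+y(m')\big)-m\big(w_m+y(m)\big)\le1+2\cdot10^4\rho<2 .$$
So a good price near $L$ forces $\Delta<2$, and a good price near $H$ forces $\Delta>-2$. ∎

## 4. Proof of hardness

Take any $\varepsilon$-equilibrium and make it tight by Lemma 1. In the tight profile, let $a_v,b_v,c_v,d_v$ be the probabilities that $A_v,B_v,C_v,D_v$ price near their high menu prices.

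### Each path computes a threshold

Fix a node $v$, and let $k\le2$ be the number of arcs leaving it. Put
$$s_v=\sum_{u\to v}d_u,\qquad t=\sum_{v\to z}a_z\in[0,k].$$
By Lemma 3, the winner of each core market can be read from the menus. This gives the following table, with the subscript $v$ omitted.

| seller $(L,H)$ | $y(L)$ | $y(H)$ | $Hw_H-Lw_L$ | $\Delta$ |
|---|---|---|---|---|
| $A\ (3,7)$ | $50+10s$ | $0$ | $150+30\theta$ | $30(\theta-s)$ |
| $B\ (4,6)$ | $50a+10c$ | $50a$ | $-40$ | $100a-40-40c$ |
| $C\ (1,5)$ | $60$ | $10b$ | $30$ | $50b-30$ |
| $D\ (2,4)$ | $50c+10k$ | $50c+10t$ | $-50$ | $100c-50+(40t-20k)$ |

Apply Lemma 3 to the rows in order, using $0\le c\le1$ and $|40t-20k|\le40$.

- If $s\le\theta-0.1$, the advantages are in turn at least $3,20,20,10$. This gives $a=1$, then $b=1$, then $c=1$, then $d=1$.
- If $s\ge\theta+0.1$, they are in turn at most $-3,-40,-30,-10$. This gives $a=0$, then $b=0$, then $c=0$, then $d=0$.

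Therefore
$$s_v\le\theta_v-0.1\ \Rightarrow\ d_v=1,\qquad\quad s_v\ge\theta_v+0.1\ \Rightarrow\ d_v=0. \tag{4}$$

### Decoding

Let $e_v$ be any estimate, to within $1/20$, of $\Pr[P_{D_v}>3]$ in the *original* equilibrium. In the tight profile this probability is $d_v$, so $|e_v-d_v|\le0.1$ by Lemma 1. The tight profile is used only in the analysis and is never computed.

Assign $v$ the value 0 if $e_v\le0.1$, the value 1 if $e_v\ge0.9$, and $\bot$ otherwise. If $d_v\in\{0,1\}$, then $v$ receives the value $d_v$. Conversely, value 0 implies $d_v\le0.2$, and value 1 implies $d_v\ge0.8$.

*Condition (G1).* Suppose all inputs of $v$ have value 0. With one input, $s_v\le0.2$. With two inputs, $s_v\le0.4$ and $\theta_v=0.7$. In both cases (4) gives $d_v=1$. If instead some input has value 1, then $s_v\ge0.8\ge\theta_v+0.1$, and (4) gives $d_v=0$.

*Condition (G2).* The two outputs of an NPURIFY gate have the same sum $s$. If $s\ge\frac12$, the output with threshold $0.3$ has $d=0$. Otherwise, the output with threshold $0.7$ has $d=1$.

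The assignment therefore solves the Pure-Circuit instance. The construction and the decoding take polynomial time, which proves hardness. ∎

## 5. Membership in PPAD

Return to prices in $[0,1]$, and restrict every seller of an arbitrary network to the grid $\{0,1/J,\dots,1\}$. Isolated sellers post 1. For every other seller, add its captive revenue to its payoff on one incident edge. The result is a finite polymatrix game, that is, a game in which each payoff is a sum of two-player payoffs. With rational payoffs, such a game has an exact equilibrium of polynomial bit length, and finding one is in PPAD [6].

Take such an equilibrium. Let $p$ be a price off the grid, and let $p'$ be the grid point just below it. Against opponents on the grid, $p'$ sells at least as much as $p$. So $p$ earns at most $M_i/J\le\varepsilon M_i$ more than $p'$, and $p'$ is not a profitable deviation. The grid equilibrium is thus an $\varepsilon$-equilibrium against all real prices.

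Finally, solutions can be checked in polynomial time. Against a grid profile, revenue is linear and nondecreasing between consecutive grid points. Its supremum is therefore the largest of its values and left limits at grid points. This completes the proof of the theorem. ∎
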